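\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Bayesian Deception and the Evolution of Preferences:\\
Machiavelli Leads Darwin Back to Nash}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the evolution of preferences when the signals that reveal preferences can be faked, and agents interpret signals by Bayes' rule. Costly cognition raises the probability of being able to fake. Suppose that this probability is positive, however small, even for agents who pay nothing. We show that in every generic two-player game the stable outcomes are then exactly the Nash equilibria of the fitness game, whatever the cost of cognition. Each equilibrium, including the mixed and the inefficient ones, is played by a population that resists every small group of mutants in every post-entry equilibrium. Moreover, when faking is rare, every generic game has a stable population of fitness maximisers. If the probability is exactly zero, only efficient outcomes are stable. Thus the selection of efficient outcomes under observable preferences does not survive a small amount of Bayesian deception.
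\end{abstract}

\section{Introduction}

Why would natural selection produce agents who do not maximise their fitness? The indirect evolutionary approach (Frank, 1987; G\"uth and Yaari, 1992) answers that preferences can be seen, and that visible preferences are commitments. Two general results support this answer. Heifetz, Shannon and Spiegel (2007) show that in almost every smooth game some departure from fitness maximisation survives selection. Dekel, Ely and Yilankaya (2007) show that with observable preferences only efficient outcomes are stable, whether or not they are Nash equilibria. The reason is the secret handshake of Robson (1990): mutants recognise one another and play efficiently among themselves.

Both results take the signals as given. Samuelson (2001) and Robson and Samuelson (2011) object that valuable signals will be copied, and they call for a theory in which preferences, signals and responses to signals are determined together. Heller and Mohlin (2019) offer such a theory. In their model, agents pay for cognitive ability, and the abler agent in a match may dictate what the other believes. They find that efficiency remains necessary for stability in generic games, and they note that this is still so when the less able can deceive with a small probability. When deception is cheap, games such as the Prisoner's Dilemma have no stable state. Their victims, however, do not draw inferences: a victim can be made to expect an action that nobody ever plays. They leave the Bayesian case as an open problem.

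This paper develops a model of Bayesian deception and characterises its stable outcomes. A Bayesian must treat a fake signal and a genuine one alike, so any favour that mutants extend to each other can also be collected by incumbents who pose as mutants. Since mutants are rare, a small number of impostors is enough to outnumber them. We find that \emph{if every agent can fake with positive probability, then in generic games the stable outcomes are exactly the Nash equilibria}. This holds even if preferences are displayed truthfully in almost every match, and even if any improvement in the ability to fake is prohibitively costly.

\paragraph{Overview of the Model.}
Agents from a continuum population are randomly paired and assigned to the two roles of a finite game. A type has arbitrary preferences over action profiles and a costly cognitive level $n$, and each type has its own signal. Before playing, the two agents display signals in turn. With probability $q_n$ an agent is free to display the signal of any type. Otherwise she displays her own. The opponent cannot tell which has happened, and behaviour is a Bayesian equilibrium. We call agents of level 1 naive. They pay no cognitive cost.

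We use two notions of stability. Neutral stability requires that after a small group of mutants enters there is a nearby equilibrium, and that the mutants do not outperform the incumbents in any nearby equilibrium. Strong stability requires that \emph{all} post-entry equilibria are nearby and that the mutants outperform the incumbents in none of them, with an invasion barrier that is the same for all mutants.

\paragraph{Main Results.}
Suppose that $q_1>0$. Theorem \ref{thm:nec} applies to every game and to every population, however heterogeneous. It shows that in a neutrally stable state nobody pays for cognition and the outcome is a lottery over Nash equilibria. In a generic game it is a single equilibrium. The key step is that any gain which a sophisticated mutant obtains from Bayesian opponents can be obtained, free of cost, by a larger group of naive mutants.

Theorem \ref{thm:suf} gives the converse in a strong form. \emph{Every equilibrium of a generic game is the outcome of a strongly stable population.} The incumbents have zero-sum preferences that make them seek out opponents who depart from the equilibrium. Together the two theorems give a complete characterisation (Corollary \ref{cor:main}). Stable states always exist, and the set of stable outcomes depends neither on the cost of cognition nor on the size of $q_1$.

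Theorem \ref{thm:mat} concerns preferences. \emph{In every generic game, if $q_1$ is positive and small, a population of fitness maximisers is neutrally stable.} Such agents would yield to a credible commitment, but a signal that earns concessions is at once adopted by impostors and ceases to be credible. The difficulty is to show that a nearby equilibrium exists for every group of mutants, which we do by computing a fixed-point index.

Finally, Proposition \ref{prop:zero} shows that when $q_1=0$ the same model yields the familiar conclusion that stable outcomes are efficient. The reversal is therefore caused by the possibility of faking, and not by our other modelling choices.

\paragraph{Further Related Literature.}
The link between stability and Nash equilibrium is known for \emph{unobservable} preferences (Ely and Yilankaya, 2001; Ok and Vega-Redondo, 2001; Dekel et al., 2007). Exogenous failures of observation do not restore this link when they are rare. For pure outcomes, Dekel et al.\ show that efficiency remains necessary under almost perfect observability, and Tu and Juang (2018) obtain weak Pareto efficiency with several populations. Pardo (2017) allows mistaken observations, and shows that strict equilibria are stable when the noise is large enough. In our model the errors are chosen by the agents. They are aimed at the mutants, and so an arbitrarily small amount suffices.

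Mimics appear as later mutants in Robson (1990) and Wiseman and Yilankaya (2001), where they undo a handshake after it has spread. Here the incumbents already have a use for mimicry, and the handshake never spreads. Hopkins (2014) and Ao and Wu (2026) study signals that are protected from mimics by a cost or by a constraint on behaviour. Herold and Kuzmics (2009) obtain a folk theorem from preferences that depend directly on the opponent's type. Our incumbents have no such preferences. Kim and Sobel (1995) study the evolution of cheap talk, and Bagwell (1995) shows that slight noise can destroy the value of commitment in pure-strategy equilibria.

We borrow several tools. The use of indifferent mutants follows Dekel et al.\ (2007) and Heller and Mohlin (2019). A report that can be manipulated with a fixed probability appears in Lipnowski, Ravid and Shishkin (2022). Zero-sum games with a prescribed solution go back to Bohnenblust, Karlin and Shapley (1950), and index calculations for games with outside options appear in Hauk and Hurkens (2002).

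\paragraph{Structure.}
Section \ref{sec:model} sets out the model and Section \ref{sec:results} states the results. Section \ref{sec:ext} treats the case $q_1=0$ and other deception technologies. Section \ref{sec:conc} concludes. The proofs of Theorems \ref{thm:nec} and \ref{thm:mat} are in Appendix \ref{app}.

\section{Model}\label{sec:model}

\subsection{Underlying Game and Types}

The underlying game $G$ has roles $i\in\{1,2\}$, finite action sets $A_i$, and fitness payoffs $\pi_i:A_i\times A_j\to[0,1]$. Throughout, $j$ denotes the other role, payoffs are extended linearly to mixed actions, and $\|\cdot\|$ is the $\ell^1$ norm. The game may be symmetric or asymmetric. Agents are matched uniformly at random, and a fair coin assigns the roles.

A \emph{type} is a triple $\theta=(u,n,\iota)$. Here $u=(u_1,u_2)$, where $u_i:A_i\times A_j\to\mathbb R$ is the agent's utility in role $i$, and $n\in\{1,2,\dots\}$ is her cognitive level. The label $\iota\in\mathbb N$ merely allows otherwise identical types to look different. A type is \emph{naive} if $n=1$, \emph{materialistic} if $u=\pi$, and \emph{indifferent} if $u$ is constant. A population is a finite-support distribution $\mu$ over types, with support $C(\mu)$.

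Level $n$ has a fitness cost $k_n$, where $0=k_1<k_2<\cdots$. It makes the agent free to fake with probability $q_n\in[0,1)$. We assume that $q_n\to1$. This assumption is used only in Theorem \ref{thm:nec}, and the costs may grow arbitrarily fast. We write $k_\theta$ and $q_\theta$ for the values at the level of $\theta$.

\subsection{Configurations}

We name each signal after the type to which it belongs, so the set of signals is $S=C(\mu)$. In a match, each agent privately and independently learns whether she is \emph{free}. A free agent may display any signal in $S$, and an agent who is not free displays her own. Role 1 displays a signal $s$, role 2 sees it and displays a signal $t$, and then both choose actions simultaneously.

A \emph{behaviour policy} $b$ specifies, for each type $\theta$, display rules $m^1_\theta(\cdot)$ and $m^2_\theta(\cdot|s)$ in $\Delta(S)$ to be used when free, and mixed actions $b^i_\theta(s,t)\in\Delta(A_i)$. The type's display probabilities are
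\[
p^1_\theta(s)=(1-q_\theta)\mathbf 1_{s=\theta}+q_\theta m^1_\theta(s),\qquad
p^2_\theta(t|s)=(1-q_\theta)\mathbf 1_{t=\theta}+q_\theta m^2_\theta(t|s).
\]
The population frequencies $\lambda(s)=\sum_\theta\mu(\theta)p^1_\theta(s)$ and $\lambda(t|s)=\sum_\theta\mu(\theta)p^2_\theta(t|s)$ are all positive. By Bayes' rule, the actions expected after $(s,t)$ are
\[
x_1(s,t)=\sum_\theta\frac{\mu(\theta)p^1_\theta(s)}{\lambda(s)}\,b^1_\theta(s,t),\qquad
x_2(s,t)=\sum_\theta\frac{\mu(\theta)p^2_\theta(t|s)}{\lambda(t|s)}\,b^2_\theta(s,t).
\]
Given $(s,t)$, the two types are independent, and so are the two actions.

\begin{defn}
The pair $(\mu,b)$ is a \emph{configuration} if the following hold for each type $\theta\in C(\mu)$, with utility $u$, and all $s,t$.
\begin{enumerate}
\item $b^i_\theta(s,t)$ maximises $u_i(\cdot,x_j(s,t))$.
\item $m^2_\theta(\cdot|s)$ is supported on signals $t$ that maximise $\max_a u_2(a,x_1(s,t))$.
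\item $m^1_\theta$ is supported on signals $s$ that maximise $\sum_t\lambda(t|s)\max_a u_1(a,x_2(s,t))$.
\end{enumerate}
\end{defn}

By Kakutani's theorem, every $\mu$ is part of some configuration. The \emph{outcome} of a configuration is the distribution of action profiles,
\[
o=\sum_{s,t}\lambda(s)\lambda(t|s)\,x_1(s,t)\otimes x_2(s,t).
\]
Let $o(\theta,\theta')$ be this distribution conditional on types $\theta$ and $\theta'$ taking roles 1 and 2. Let $P_\theta$ be the expected game payoff of type $\theta$, averaged over the roles. Its \emph{fitness} is $\Pi_\theta=P_\theta-k_\theta$. For a distribution $\nu$ over types, $P_\nu$, $k_\nu$ and $\Pi_\nu$ are the corresponding averages. We write $\bar P$ for the average game payoff in the whole population.

Three features of the model deserve comment.
\begin{enumerate}
\item \emph{Power of deception.} As in Heller and Mohlin (2019), a deceiver knows that her disguise holds. Unlike in their model, she controls only the signal, and the victim's belief about that signal is correct.
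\item \emph{Deceiving and detecting.} Cognition improves the ability to fake, but does not protect against the faking of others. Section \ref{sec:tech} relaxes this for pure equilibria.
\item \emph{Timing.} Displays in turn prevent agents from using their signals as a jointly controlled lottery. Section \ref{sec:tech} discusses simultaneous displays.
\end{enumerate}

\subsection{Evolutionary Stability}

Let $(\mu,b)$ be a configuration. Its types are the \emph{incumbents}. When a share $\eps$ of mutants with distribution $\mu'$ enters, a \emph{post-entry configuration} is any configuration with type distribution $(1-\eps)\mu+\eps\mu'$. Mutants who fake change what the incumbents' signals mean, so the incumbents may be unable to keep their behaviour exactly as it was. A post-entry configuration with outcomes $\tilde o$ is \emph{$\eta$-focal} if $\|\tilde o(\theta,\theta')-o(\theta,\theta')\|\le\eta$ for all incumbents $\theta,\theta'$.

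\begin{defn}\label{def:nsc}
A configuration $(\mu,b)$ is a \emph{neutrally stable configuration} (NSC) if for each $\mu'$ there is $\bar\eta>0$ with the following property. For each $\eta\in(0,\bar\eta)$ and all sufficiently small $\eps>0$, an $\eta$-focal post-entry configuration exists, and $\Pi_{\mu'}\le\Pi_\mu$ in every such configuration.
\end{defn}

\begin{defn}
A configuration $(\mu,b)$ is \emph{strongly stable} if there are $\bar\eps>0$ and $C$ such that, for all $\mu'$ and all $\eps\in(0,\bar\eps)$, every post-entry configuration is $C\eps$-focal and satisfies $\Pi_{\mu'}\le\Pi_\mu$.
\end{defn}

Definition \ref{def:nsc} takes polymorphic groups of mutants from Heller and Mohlin (2019), and the requirement that nearby equilibria exist from Dekel et al.\ (2007). Strong stability implies neutral stability, and it involves no assumption about which equilibrium is played after entry.

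\section{Results}\label{sec:results}

\subsection{Preliminary Definitions}

Let $\cE$ be the set of Nash equilibria of $G$, and let $v_i(e)$ be the payoff of role $i$ in $e\in\cE$. We identify $e$ with its outcome $e_1\otimes e_2$. An equilibrium is \emph{quasi-strict} if it puts positive probability on all pure best replies. An outcome is \emph{efficient} if it maximises the expected sum of the two payoffs.

\begin{defn}
The game $G$ is \emph{generic} if (i) it is nondegenerate, i.e.\ no mixed action has more pure best replies than it has actions in its support, and (ii) any two distinct equilibria differ both in $v_1$ and in $v_2$.
\end{defn}

In a nondegenerate game there are finitely many equilibria. Each of them is quasi-strict, has two supports of the same size, and is determined by these supports. Almost every game is generic, and so is almost every symmetric game.\footnote{Condition (i) is standard. Given (i), $v_i(e)$ is a rational function of the entries of $\pi_i$ on the product of the supports of $e$, and this function depends on each of these entries. Hence (ii) can fail only on the zero sets of finitely many non-zero polynomials.}

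\subsection{Stable Outcomes Are Nash Equilibria}

\begin{thm}\label{thm:nec}
Let $G$ be any game and let $q_1>0$. In every NSC all incumbents are naive, and the outcome is a convex combination of Nash equilibria of $G$. If $G$ is generic, the outcome is a single Nash equilibrium.
\end{thm}

\begin{proof}[Proof sketch (formal proof in Appendix \ref{app:nec})]
Introduce materialistic mutants of a very high level. They are almost always free, so they take almost every opportunity for gain. Their cost may make them harmless, but stability still requires a nearby post-entry equilibrium.

Now replace them by a larger group of naive, indifferent mutants. Some of the free members of this group do what the sophisticated mutants did. Nearly all the others copy the average behaviour of the population, and their signals are read as synonyms of existing ones. No incumbent's problem has changed. The group collects part of the sophisticated mutants' gain and pays none of their cost. Thus there can be no such gain, and the incumbents can bear no cost.

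It follows that, in the limit, all signals and actions maximise fitness, so each pair of signals is followed by an equilibrium of $G$. In a generic game, the incentives of role 2 and then of role 1 force all these equilibria to be the same.
\end{proof}

\subsection{Nash Equilibria Are Strongly Stable}

Fix a quasi-strict equilibrium $\sigma$ whose supports $T_1,T_2$ have the same size $\ell$. Let $\gamma\in(0,1]$ be the smallest loss from playing an action outside $T_i$ against $\sigma_j$, with $\gamma=1$ if there is no such action. Let $\rho$ be the smallest positive probability in $\sigma$, and put $\kappa=\rho/(2\ell)$.

\begin{thm}\label{thm:suf}
Let $q_1>0$. There is a naive type such that the population consisting of this type alone, playing $\sigma$, is strongly stable. Specifically, for every $\mu'$ and every $\eps\le\gamma\kappa q_1/16$, each post-entry configuration satisfies
\begin{equation}\label{eq:main}
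\eps\,(\Pi_\mu-\Pi_{\mu'})\ \ge\ \frac{\gamma\kappa}{32}\,\|\tilde o-\sigma\|.
\end{equation}
\end{thm}

\begin{proof}
\emph{The incumbents' preferences.} Identify both $T_1$ and $T_2$ with $\{1,\dots,\ell\}$, and let $\mathbf 1_a$ be the unit vector of action $a$. Define a zero-sum game by $u_2(a',a)=-u_1(a,a')$ and
\[
u_1(a,a')=\begin{cases}
(\mathbf 1_a-\sigma_1)\cdot(\mathbf 1_{a'}-\sigma_2) & a\in T_1,\ a'\in T_2,\\
1 & a\in T_1,\ a'\notin T_2,\\
-1 & a\notin T_1,\ a'\in T_2,\\
0 & a\notin T_1,\ a'\notin T_2.
\end{cases}
\]
Then $|u_i|\le2$. Moreover, $u_i(a,\sigma_j)$ equals $0$ for $a\in T_i$ and $-1$ otherwise, so playing $\sigma$ is a configuration. Let $D_i(y)=\max_a u_i(a,y)$. We claim that
\begin{equation}\label{eq:sharp}
D_i(y)\ \ge\ \kappa\,\|y-\sigma_j\|\qquad\text{for all }y\in\Delta(A_j).
\end{equation}
Let $\xi=y(A_j\setminus T_j)$ and $w=y|_{T_j}-(1-\xi)\sigma_j$. The entries of $w$ sum to zero. For $a\in T_i$ we have $u_i(a,y)=\xi\pm(w_a-\sigma_i\cdot w)$, where the sign is plus for role 1 and minus for role 2. The terms $\pm(w_a-\sigma_i\cdot w)$ have mean zero under $\sigma_i$. The largest of them is therefore at least $\rho(\max w-\min w)\ge\rho\|w\|/\ell$. Since $\|y-\sigma_j\|\le\|w\|+2\xi$, this proves \eqref{eq:sharp}.

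Now fix any post-entry configuration. Draw a random agent together with her role $i$ and her match. Let $a$ be her action, and let $X=x_j(s,t)$ be the action she expects. Let $\delta_\mu$ and $\delta_{\mu'}$ be the expected values of $D_i(X)$ for an incumbent and for a mutant. Let $R$ be the probability that a mutant plays outside $T_i$.

\emph{Step 1: imitation.} A free incumbent could display signals as a random mutant does and then best-reply. This would give her expected utility $\delta_{\mu'}$. An incumbent who is not free gets a non-negative utility, by \eqref{eq:sharp}. Hence
\begin{equation}\label{eq:imit}
\delta_\mu\ \ge\ q_1\delta_{\mu'}.
\end{equation}

\emph{Step 2: the incumbents' utility must come from the mutants.} Since $u$ is zero-sum, the population average of $u_i(a,X)$ is zero. For an incumbent, $u_i(a,X)=D_i(X)$. For a mutant, $u_i(a,X)\ge-1$ if $a\notin T_i$, and $u_i(a,X)\ge-2\|X-\sigma_j\|\ge-2D_i(X)/\kappa$ if $a\in T_i$. Thus
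\[
(1-\eps)\,\delta_\mu\ \le\ \eps\,(2\delta_{\mu'}/\kappa+R).
\]
Using \eqref{eq:imit} and $\eps\le\kappa q_1/8$, we obtain $\delta_\mu\le\frac12\delta_\mu+2\eps R$. Therefore
\[
\delta_\mu\le4\eps R,\qquad \delta_{\mu'}\le4\eps R/q_1.
\]

\emph{Step 3: fitness.} Let $\bar v=\frac12(v_1(\sigma)+v_2(\sigma))$. By \eqref{eq:sharp}, $|\pi_i(a,X)-\pi_i(a,\sigma_j)|\le D_i(X)/\kappa$. Incumbents play only actions in $T_i$, because the other actions give utility at most $0$, with equality only if $X$ is supported outside $T_j$, in which case the actions in $T_i$ give $1$, while $D_i\ge0$. Consequently
\[
\Pi_\mu\ge\bar v-\delta_\mu/\kappa,\qquad \Pi_{\mu'}\le\bar v-\gamma R+\delta_{\mu'}/\kappa.
\]
It follows that $\Pi_\mu-\Pi_{\mu'}\ge R\,(\gamma-8\eps/(\kappa q_1))\ge\gamma R/2$.

The population average of $D_i(X)$ is at most $\delta_\mu+\eps\delta_{\mu'}\le8\eps R$. By \eqref{eq:sharp}, $\|\tilde o-\sigma\|\le16\eps R/\kappa$, and \eqref{eq:main} follows. Finally, at most a share $2\eps$ of the matches involve a mutant. The outcome between incumbents is thus within $4\eps$ of $\tilde o$, and the configuration is $(16/\kappa+4)\eps$-focal.
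\end{proof}

\begin{rem}
The proof never uses the optimality of the mutants' behaviour. The incumbents therefore also resist mutants who are programmed, who have wrong beliefs, or whose preferences depend on the opponent's signal.
\end{rem}

\begin{rem}
Inequality \eqref{eq:main} gives dynamic stability. Let the mutants' share follow the replicator equation $\dot\eps=\eps(1-\eps)(\Pi_{\mu'}-\Pi_\mu)$, starting below the barrier. Allow their composition, and the equilibrium that is played, to vary over time in any measurable way. Then $\eps$ never increases, and the integral of $\|\tilde o-\sigma\|$ over all time is at most $64\,\eps(0)/(\gamma\kappa)$.
\end{rem}

\begin{example}
Consider a Prisoner's Dilemma in which cooperating costs $c$ and gives the opponent $B>c$. The incumbents of Theorem \ref{thm:suf} always defect, and they like to meet cooperators. Take naive mutants who display their own signal, and who cooperate exactly when they see it displayed by the opponent. Free incumbents then pose as mutants. The mutants' advantage is
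\[
\eps(B-c)-(1-\eps)q_1c-\eps q_1B\ =\ \eps(1-q_1)(B-c)-q_1c .
\]
If $q_1=0$, the handshake pays at every scale. If $q_1>0$, it pays only once the mutants' share exceeds a threshold of order $q_1$. Thus the barrier in Theorem \ref{thm:suf} has the right order in $q_1$ for this population.
\end{example}

\subsection{Characterisation of Stable Outcomes in Generic Games}

Theorems \ref{thm:nec} and \ref{thm:suf} immediately yield our main result.

\begin{cor}\label{cor:main}
Let $G$ be generic and let $q_1>0$. For any cognitive costs, the following statements about a distribution $o$ over action profiles are equivalent.
\begin{enumerate}
\item[(a)] $o$ is the outcome of an NSC.
\item[(b)] $o$ is the outcome of a strongly stable configuration.
\item[(c)] $o$ is a Nash equilibrium of $G$.
\end{enumerate}
In particular, every generic game has a strongly stable configuration.
\end{cor}

The same characterisation holds for any notion of stability that lies between the two. The probability $q_1$ affects how large an invasion a stable population can withstand, but not which outcomes are stable.

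\subsection{Stability of Materialistic Preferences}

The incumbents in Theorem \ref{thm:suf} behave as fitness maximisers would, but they have other preferences. We now show that fitness maximisation itself is stable. Let $\bar q$ be the smallest difference $|v_1(e)-v_1(e')|$ between distinct equilibria, with $\bar q=1$ if the equilibrium is unique.

\begin{thm}\label{thm:mat}
Let $G$ be generic and let $0<q_1<\bar q$. Let $\sigma$ be an equilibrium for which both of the following numbers are even:
\begin{enumerate}
\item the number of equilibria that are worse than $\sigma$ for role 2, and
\item the number of equilibria that are worse than $\sigma$ for both roles.
\end{enumerate}
Then a population of one naive materialistic type, playing $\sigma$, is an NSC. If $\sigma$ is the only equilibrium, this population is strongly stable.
\end{thm}

The equilibrium that is worst for role 2 always satisfies the two conditions, so \emph{every generic game has a stable materialistic population}. An equilibrium that is best for both roles also satisfies them, since the number of equilibria is odd.

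\begin{proof}[Proof sketch (formal proof in Appendix \ref{app:mat})]
A free materialistic incumbent earns the highest payoff available to anyone. Suppose that the mutants fall short of this payoff by $L$ on average. In nearby configurations, they can move aggregate play away from $\sigma$ only by an amount of order $\eps L$. So the incumbents fall short by order $\eps L$, which is less than $L$.

To show that a nearby configuration exists, we deform the mutants' preferences continuously into materialistic ones. When everyone is materialistic, a configuration amounts to a table that assigns an equilibrium of $G$ to each pair of signals. The two parity conditions make the number of tables that keep play near $\sigma$ odd. The nearby configurations thus have a non-zero fixed-point index, and they cannot vanish during the deformation.
\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{When Naive Agents Cannot Deceive}

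In the baseline model of Heller and Mohlin (2019), the lowest level never deceives. Under that assumption, their conclusion that stability requires efficiency holds with Bayesian agents too, and in every game.

\begin{prop}\label{prop:zero}
If $q_1=0$, then in every NSC all incumbents are naive and the outcome is efficient.
\end{prop}

\begin{proof}
Let $(\mu,b)$ be an NSC with signal set $S$. For each $s\in S$ and each map $f:S\to S$, introduce a new naive indifferent type, with weight $\lambda(s)\prod_{s'}\lambda(f(s')|s')$ among the mutants. In role 1 its signal \emph{means} $s$. In role 2, after a signal that means $s'$, its signal means $f(s')$. Old signals mean themselves. Let the incumbents respond to meanings as they did before, and let the mutants play $x_i(s,t)$ when the meanings are $(s,t)$.

The distribution of meanings, and the play that follows them, are unchanged. This is therefore a $0$-focal configuration for every $\eps$. Both groups have the pre-entry average game payoff $\bar P$, so stability requires $k_\mu=0$.

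Hence no agent is ever free. Let any two mutants now play an efficient action profile, with average payoff $\hat\pi$, and re-optimise the incumbents' plans for contingencies that never arise. This is again a $0$-focal configuration, and $\Pi_{\mu'}-\Pi_\mu=\eps(\hat\pi-\bar P)$. Thus $\bar P=\hat\pi$.
\end{proof}

In a generic game without an efficient equilibrium, no outcome that is stable at $q_1=0$ is stable at any $q_1>0$.

\subsection{Other Deception Technologies}\label{sec:tech}

Consider three changes to the model. In each case, a configuration is a Bayesian Nash equilibrium of the resulting finite game.
\begin{enumerate}
\item The two signals are displayed simultaneously.
\item A free agent can pose only as a type whose level is at most her own.
\item Cognition also protects its owner: an agent of level $n$ is free against an agent of level $n'$ with probability $q(n,n')$.
\end{enumerate}
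Under the first change alone, Theorem \ref{thm:suf} and the first claim of Theorem \ref{thm:nec} hold with the same proofs, with role 2's display independent of $s$. The next result shows that the stability of pure equilibria survives all three changes. Write $q=q_1$, or $q=q(1,1)$ under the third change.

\begin{prop}\label{prop:tech}
Let $(a_1,a_2)$ be a pure equilibrium, and let $B_i$ be the set of pure best replies to $a_j$. Suppose that both payoffs are constant on $B_1\times B_2$, and that $q>0$. Then $(a_1,a_2)$ is the outcome of a strongly stable configuration, in the baseline model and under any combination of the three changes.
\end{prop}

The condition holds for every strict equilibrium. It also holds for every pure equilibrium of a perfect-information game without chance moves or ties, since $B_i$ then consists of the strategies that follow the equilibrium path.

\begin{proof}
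Let the incumbents be naive, with $u_i(a,a')=\mathbf 1_{a=a_i}+\mathbf 1_{a'\notin B_j}$. They always play $a_i$, so every post-entry configuration is $0$-focal. Say that an agent \emph{deviates} if she plays outside $B_i$. Let $R$ and $Q$ be the probabilities that a mutant deviates against an incumbent and against a mutant. Let $Q_1$ be the probability that a naive mutant deviates against a naive mutant, and let $\beta$ be the share of mutants who are not naive.

An incumbent displays so as to maximise the probability that her opponent deviates, and this maximum is $\eps R$. When free, she could display signals as a random naive mutant does against naive opponents. This gives $\eps R\ge q\,\eps(1-\beta)Q_1$. Hence $Q\le(1-\beta)^2Q_1+2\beta\le R/q+2\beta$.

Let $\bar v$ be the average equilibrium payoff, and let $\gamma>0$ be a lower bound on the loss from deviating against $a_j$. Then
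\[
\Pi_\mu\ge\bar v-\eps R,\qquad \Pi_{\mu'}\le\bar v-(1-\eps)\gamma R+2\eps Q-k_2\beta .
\]
The difference is at least $R\,((1-\eps)\gamma-\eps-2\eps/q)+\beta(k_2-4\eps)$. This is non-negative for small $\eps$, uniformly in $\mu'$.
\end{proof}

\section{Conclusion and Directions for Future Research}\label{sec:conc}

When signals about preferences can be faked and are interpreted rationally, evolution selects the Nash equilibria of the fitness game. It does so even if almost every signal is genuine. The handshake and the commitment both depend on a rare mutant being believed, and a common impostor makes this impossible. Explanations of non-materialistic behaviour that rest on observability thus need signals that cannot be freely faked at all, or mutants that arrive in numbers comparable to those of the impostors.

Several questions remain. We have not characterised the stable outcomes when cognition also buys the ability to detect fakes: Proposition \ref{prop:tech} gives only a sufficient condition. Our free agents pay nothing for a particular lie, and a direct cost of lying would let a handshake spread until it is worth faking. Finally, our results are local. Since every equilibrium is stable, it is natural to ask which of them is selected in the long run, when large groups of mutants occasionally arrive.

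\appendix
\section{Formal Proofs of Theorems \ref{thm:nec} and \ref{thm:mat}}\label{app}

\subsection{Preliminaries}

Let $W_i(y)=\max_a\pi_i(a,y)$. For a mixed profile $x=(x_1,x_2)$, let
\[
r(x)=\sum_i\big(W_i(x_j)-\pi_i(x_i,x_j)\big).
\]
Thus $r\ge0$, and $r(x)=0$ exactly when $x\in\cE$. Given a configuration, define
\[
h(s)=\sum_t\lambda(t|s)W_1(x_2(s,t)),\qquad g(s,t)=W_2(x_1(s,t)),
\]
and let $h^*=\max_s h(s)$ and $g^*(s)=\max_t g(s,t)$. The highest game payoff that a free agent can obtain is $F=\frac12\big(h^*+\sum_s\lambda(s)g^*(s)\big)$. This is the payoff of a free materialistic agent. Subtracting the population average gives
\begin{equation}\label{eq:regret}
2(F-\bar P)=\sum_s\lambda(s)\big(h^*-h(s)\big)+\sum_{s,t}\lambda(s)\lambda(t|s)\big(g^*(s)-g(s,t)+r(x(s,t))\big),
\end{equation}
in which every term is non-negative.

\subsection{Proof of Theorem \ref{thm:nec}}\label{app:nec}

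\begin{lem}\label{lem:clone}
Let $q_1>0$. Fix $\mu$ and a type $\theta^\circ\notin C(\mu)$. There are a distribution $\mu'$ over naive types and a number $M>1$ with the following property. Take any $\eps\in(0,1)$ and any configuration on $(1-\eps)\mu+\eps\theta^\circ$, with game payoffs $P$. Put $\eps'=M\eps/(1-\eps+M\eps)$. Then there is a configuration on $(1-\eps')\mu+\eps'\mu'$ with the same outcomes between incumbents, in which
\[
\Pi_{\mu'}-\Pi_\mu=\omega\,(P_{\theta^\circ}-P_\mu)+k_\mu\qquad\text{for some }\omega\in(0,1].
\]
\end{lem}

\begin{proof}
Let $S=C(\mu)\cup\{\theta^\circ\}$ and $q^\circ=q_{\theta^\circ}$, and fix an integer $N\ge2|S|/q_1$. We work with unnormalised masses, and the incumbents keep mass $1-\eps$. The mutants are $N+1$ new naive indifferent types. One, the \emph{stand-in}, has mass $(1-q^\circ)\eps$. Each of the other $N$, the \emph{extras}, has mass $2\eps/(q_1N)$. The total is $M\eps$, where $M=1-q^\circ+2/q_1$. The proportions define $\mu'$, which depends neither on $\eps$ nor on the configuration.

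Identify the stand-in's signal with $\theta^\circ$, so that the new signal set consists of $S$ and the extras' signals. Let $\lambda$ and $x$ refer to the given configuration. The free extras have total mass $2\eps$. The agents of each extra type who are not free have mass $w=2(1-q_1)\eps/(q_1N)$. Put $\alpha=(M-1)\eps$. Then $\alpha-Nw=(2-q^\circ)\eps\ge|S|w$. Hence every probability vector $p$ on $S$ satisfies
\[
\sum_{s\in S}\lfloor\alpha p(s)/w\rfloor\ \ge\ \alpha/w-|S|\ \ge\ N .
\]

We can therefore give each extra's signal a \emph{meaning} in $S$ for role 1, in such a way that the extras who are not free and whose signal means $s$ have mass at most $\alpha\lambda(s)$. Similarly, for each meaning $s$ of role 1's signal, we give each extra's signal a meaning for role 2, with mass at most $\alpha\lambda(t|s)$ on $t$. Signals in $S$ mean themselves. All agents respond only to the meanings $(s,t)$, as follows.
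\begin{enumerate}
\item The incumbents follow their policies from the given configuration.
\item The stand-in always displays her own signal, and acts as $\theta^\circ$ did. A mass $q^\circ\eps$ of the free extras displays and acts as the free agents of type $\theta^\circ$ did.
\item The extras who are not free play $x_i(s,t)$. The remaining free extras, of mass $\alpha-Nw$, also play $x_i(s,t)$. They display signals in $S$ so as to bring this group's mass on each meaning up to exactly $\alpha\lambda(s)$ in role 1, and $\alpha\lambda(t|s)$ in role 2.
\end{enumerate}
Averaging over the extras who display a given signal turns this description into a behaviour policy.

Group 2 has mass $\eps$ and reproduces type $\theta^\circ$. Group 3 has mass $\alpha$ and reproduces the average behaviour of the population. So the meanings have the distribution $\lambda$, and after any pair of signals that means $(s,t)$ the expected actions are $x(s,t)$. Each signal is thus exactly as valuable to an incumbent as its meaning was, and the incumbents' policies remain optimal. The mutants are indifferent. We therefore have a configuration, in which the incumbents' outcomes and payoffs are unchanged.

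The mutants' average game payoff is $P_{\theta^\circ}/M+(1-1/M)\bar P$, where $\bar P=(1-\eps)P_\mu+\eps P_{\theta^\circ}$. They pay no cost. The formula follows, with $\omega=1/M+(1-1/M)\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Let $(\mu,b)$ be an NSC with outcome $o$. Fix $n\ge2$. Let $\theta^\circ$ be a new materialistic type of level $n$, and let $\mu'$ be given by Lemma \ref{lem:clone}. Choose $\eta\le1/n$, and then $\eps\le1/n$, so small that Definition \ref{def:nsc} applies both to $\theta^\circ$ with share $\eps$ and to $\mu'$ with share $\eps'$.

There is an $\eta$-focal configuration after the entry of $\theta^\circ$. The lemma turns it into an $\eta$-focal configuration after the entry of $\mu'$. Stability gives $\omega(P_{\theta^\circ}-P_\mu)+k_\mu\le0$. Hence
\[
P_{\theta^\circ}\le\bar P,\qquad k_\mu\le P_\mu-P_{\theta^\circ}.
\]
Payoffs lie in $[0,1]$, so $P_{\theta^\circ}\ge q_nF\ge F-(1-q_n)$. Also $P_\mu\le F$. We conclude that
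\[
k_\mu\le1-q_n,\qquad F-\bar P\le1-q_n .
\]
Letting $n\to\infty$ shows that $k_\mu=0$, i.e.\ all incumbents are naive.

The configurations with $\theta^\circ$ all have the same number of signals. Pass to a subsequence along which $\lambda$ and $x$ converge. The limit has outcome $o$, and the right-hand side of \eqref{eq:regret} vanishes there. So $x(s,t)\in\cE$ whenever $\lambda(s)\lambda(t|s)>0$, and $o$ is a convex combination of equilibria.

For these pairs we also have $v_2(x(s,t))=g^*(s)$ and $h(s)=h^*$. If $G$ is generic, the first equality shows that $x(s,t)$ is an equilibrium $e(s)$ that does not depend on $t$. The second then reads $v_1(e(s))=h^*$, so $e(s)$ does not depend on $s$ either.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mat}}\label{app:mat}

Write $q=q_1$, and let $\theta^*$ be the incumbent type. The notation $Y\lesssim Z$ means $Y\le CZ$, where $C$ depends only on $G$ and $q$. For profiles, $\|x-e\|=\|x_1-e_1\|+\|x_2-e_2\|$. We take $\eps\le1/2$. We may assume that $\theta^*\notin C(\mu')$, because counting mutants of type $\theta^*$ as incumbents lowers $\eps$ and preserves the sign of $\Pi_{\mu'}-\Pi_\mu$.

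We first record two facts about generic games. The second also follows from Evangelista and Raghavan (1996).

\begin{lem}\label{lem:reg}
(a) $\min_{e\in\cE}\|x-e\|\lesssim r(x)$ for every profile $x$.

(b) $1-p(\sigma)\lesssim\|\sum_e p(e)\,e_1\otimes e_2-\sigma_1\otimes\sigma_2\|$ for every $p\in\Delta(\cE)$.
\end{lem}

\begin{proof}
(a) Fix $e\in\cE$, with supports $T_1,T_2$. Consider the linear system in $y$ which says that $y$ sums to one, vanishes outside $T_j$, and gives equal payoffs to all actions in $T_i$. Its only solution is $e_j$. Otherwise we could move from $e_j$ along a line of solutions until a coordinate vanishes or a new best reply appears, contradicting nondegeneracy. Therefore
\[
\|x_j-e_j\|\ \lesssim\ x_j(A_j\setminus T_j)+\max_{a,a'\in T_i}\big(\pi_i(a,x_j)-\pi_i(a',x_j)\big).
\]
Near $e$, actions outside $T_j$ lose at least a fixed amount, and actions in $T_i$ have at least a fixed probability. So both terms are $\lesssim r(x)$. Away from $\cE$, the function $r$ is bounded away from zero.

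(b) It suffices to show that $\sigma$ is not a convex combination of the other equilibria. Suppose that $\sigma_1\otimes\sigma_2=\sum_e p(e)\,e_1\otimes e_2$ and $p(e)>0$. The supports of $e$ lie in those of $\sigma$. Condition on an action $a$ in the support of $e_1$. This expresses $\sigma_2$ as a mixture of $e_2$ and other mixed actions, to each of which $a$ is a best reply. Every action in the support of $\sigma_1$ ties with $a$ against $\sigma_2$, so it is a best reply to $e_2$ as well. By quasi-strictness, $e_1$ and $\sigma_1$ have the same support. The same holds for role 2, so $e=\sigma$.
\end{proof}

In a post-entry configuration, define
\[
L=F-P_{\mu'}\in[0,1],\qquad d(s)=\sum_t\lambda(t|s)\|x(s,t)-\sigma\|,\qquad d=\sum_s\lambda(s)d(s).
\]

\begin{lem}\label{lem:local}
There is $\eta_0>0$, depending only on $G$ and $q$, such that $d\lesssim\eps L$ in every post-entry configuration with $\eps\le\eta_0$ and $d\le\eta_0$. If $\cE=\{\sigma\}$, the condition on $d$ is not needed.
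\end{lem}

\begin{proof}
Let $\lambda'(s)$ and $\lambda'(t|s)$ be the mutants' display probabilities, and put
\[
z(s)=\sum_t\lambda(t|s)\,r(x(s,t))+\eps\sum_t\lambda'(t|s)\big(g^*(s)-g(s,t)\big).
\]
The incumbents' actions maximise fitness, so all the losses measured by $r$ are the mutants'. Splitting $L$ into losses from displays and losses from actions gives
\begin{equation}\label{eq:budget}
\sum_s\lambda(s)z(s)+\eps\sum_s\lambda'(s)\big(h^*-h(s)\big)=2\eps L .
\end{equation}

Let $e(s,t)$ be an equilibrium nearest to $x(s,t)$, and let $e^0(s)=e(s,\theta^*)$. Since $\lambda(\theta^*|s)\ge(1-q)/2$, Lemma \ref{lem:reg} gives
\begin{equation}\label{eq:e0}
\|x(s,\theta^*)-e^0(s)\|\lesssim z(s).
\end{equation}
The free incumbents have mass at least $q/2$. Hence the average of $r(x(s,t))$ over their displays after $s$ is $\lesssim z(s)$. Pick one of these displays $t$ at which $r$ is at most this average, and let $e^+(s)=e(s,t)$. Since $g(s,t)=g^*(s)$ there, we have $|g^*(s)-v_2(e^+(s))|\lesssim z(s)$. Distinct equilibria differ in $v_2$, so for every $t$,
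\begin{align}
\|x(s,t)-e^+(s)\|&\lesssim r(x(s,t))+|v_2(e(s,t))-v_2(e^+(s))|\notag\\
&\lesssim r(x(s,t))+z(s)+g^*(s)-g(s,t).\label{eq:eplus}
\end{align}
Averaged over the displays of the free incumbents, the last line is $\lesssim z(s)$. Together with \eqref{eq:e0}, this gives
\begin{equation}\label{eq:H}
|h(s)-H(s)|\lesssim z(s)+\eps,\qquad\text{where }H(s)=(1-q)\,v_1(e^0(s))+q\,v_1(e^+(s)).
\end{equation}

Call $s$ \emph{good} if $e^0(s)=e^+(s)=\sigma$, and \emph{bad} otherwise. For good $s$, apply \eqref{eq:e0} to the role-2 incumbents who are not free, and \eqref{eq:eplus} to the free incumbents and to the mutants. This shows that $d(s)\lesssim z(s)$. If $\cE=\{\sigma\}$, all signals are good, and \eqref{eq:budget} completes the proof.

For bad $s$ we have $|H(s)-v_1(\sigma)|\ge c_0$, where $c_0=\min\{\bar q-q,\ q\bar q\}>0$. We also have $|h(s)-v_1(\sigma)|\le d(s)$ for all $s$. The role-1 incumbents who are not free display $\theta^*$, and the free ones obtain $h^*$. Both groups have mass bounded away from zero. So, for small $\eta_0$, both $h(\theta^*)$ and $h^*$ are within $c_0/4$ of $v_1(\sigma)$.

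By \eqref{eq:H}, we can choose a constant $c_1>0$, and $\eta_0$ small, so that $|h(s)-v_1(\sigma)|\ge c_0/2$ for every bad $s$ with $z(s)\le c_1$. Such a signal differs from $\theta^*$. Since $h(s)\le h^*$, it also satisfies $h^*-h(s)\ge c_0/4$. No incumbent displays it in role 1, and thus
\[
\lambda(s)d(s)\le4\eps\lambda'(s)\lesssim\eps\lambda'(s)\big(h^*-h(s)\big).
\]
For bad $s$ with $z(s)>c_1$ we have $d(s)\le4\lesssim z(s)$. Summing over all signals and using \eqref{eq:budget} gives $d\lesssim\eps L$.
\end{proof}

\paragraph{The mutants do not outperform the incumbents.}
By \eqref{eq:budget} and Lemma \ref{lem:reg}(a), the average distance between $x(s,t)$ and $e(s,t)$ is $\lesssim\eps$. In an $\eta$-focal configuration, the outcome is within $\eta+4\eps$ of $\sigma$. Applying Lemma \ref{lem:reg}(b) to the distribution of $e(s,t)$ gives $d\lesssim\eta+\eps$. For small $\eta$ and $\eps$, Lemma \ref{lem:local} then gives $d\lesssim\eps L$.

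The incumbents best-reply, and the free ones among them earn $F$ and have mass at least $q/2$. So both $F$ and $P_\mu$ differ from $\frac12(v_1(\sigma)+v_2(\sigma))$ by an amount $\lesssim d$. Hence $F-P_\mu\lesssim\eps L$, and for small $\eps$,
\[
\Pi_\mu-\Pi_{\mu'}\ \ge\ L-(F-P_\mu)\ \ge\ 0 .
\]
Every post-entry configuration is $(d+4\eps)$-focal. If $\cE=\{\sigma\}$, the bound $d\lesssim\eps L$ holds in all of them, and strong stability follows. In general, it remains to find a configuration with $d\le\eta_0$, since Lemma \ref{lem:local} then makes it $\eta$-focal for small $\eps$.

\paragraph{A nearby configuration exists.}
We use the fixed-point index (McLennan, 2018). It is defined for an upper hemicontinuous correspondence with non-empty convex values from a compact convex set to itself, on any relatively open set whose boundary contains no fixed point. It vanishes if the set contains no fixed point, and it equals one on the whole domain. It is additive, multiplicative for products, and invariant under homotopies that create no fixed point on the boundary. In a nondegenerate game, each equilibrium has index $\pm1$ as a fixed point of the best-reply correspondence (Shapley, 1974; Govindan and Wilson, 1997; Demichelis and Germano, 2000). In particular, $|\cE|$ is odd.

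Let $\mu'$ have $K\ge1$ types. For $\tau\in[0,1]$, give each mutant type with utility $u$ the utility $(1-\tau)\pi+\tau u$, keeping its signal and level. Consider pairs $(x,m)$, where $x$ assigns a mixed profile to each pair of signals and $m$ lists the display rules. Let $\Phi_\tau(x,m)$ be the set of pairs $(x',m')$ such that:
\begin{enumerate}
\item each $x'_i(s,t)$ is an average of the types' best replies to $x_j(s,t)$, with the posterior weights that $m$ induces, and
\item $m'$ is optimal, given $x$ and the frequencies $\lambda$ that $m$ induces.
\end{enumerate}
This correspondence has non-empty convex values, and it is upper hemicontinuous in $(\tau,x,m)$. Its fixed points correspond to the post-entry configurations. Let $O=\{(x,m):d<\eta_0\}$. For small $\eps$, Lemma \ref{lem:local} rules out fixed points with $d=\eta_0$, for every $\tau$. So $\Phi_1$ and $\Phi_0$ have the same index on $O$, and it suffices to show that the latter is odd.

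At $\tau=0$ all types are materialistic. The first component of $\Phi_0$ is then a product of copies of the best-reply correspondence of $G$, and it does not depend on $m$. Thus at each fixed point $x$ is a \emph{table} $e:S\times S\to\cE$. The fixed points that share a table have total index $\pm1$. To see this, deform the second component of $\Phi_0$ to a constant, and use multiplicativity.

At such a fixed point, $e^0(s)$ is the entry of row $s$ in column $\theta^*$, and $e^+(s)$ is the entry of that row which is best for role 2. Also $z(s)\le\eps$, so $|h(s)-H(s)|\lesssim\eps$. Call a table \emph{admissible} if row $\theta^*$ is good and $H(s)\le v_1(\sigma)$ in every other row. For small $\eps$ there are two cases.
\begin{enumerate}
\item If the table is admissible, the free role-1 incumbents choose only good rows. Any two incumbents then play $\sigma$, and $d\lesssim\eps$.
\item If it is not, then either row $\theta^*$ is bad, or the free role-1 incumbents choose only bad rows. In both cases an equilibrium other than $\sigma$ is played with probability at least $\min\{q,1-q\}^2/4$. So $d>\eta_0$, provided that we chose $\eta_0$ small enough.
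\end{enumerate}
Hence the index on $O$ has the parity of the number of admissible tables.

To count them, let $J(e)$ be the number of equilibria $e'$ with $v_2(e')\le v_2(e)$. Let $\alpha$ be the number of equilibria that are worse than $\sigma$ for role 1, and let $\beta$ be the number that are worse for both roles. By assumption, $J(\sigma)$ is odd and $\beta$ is even. A row has $K$ entries besides $e^0$. Since $q<\bar q$, the rows with $H\le v_1(\sigma)$ are of three kinds.
\begin{enumerate}
\item The good rows. There are $J(\sigma)^K$ of these, an odd number.
\item The rows with $v_1(e^0)<v_1(\sigma)$. There are $\alpha|\cE|^K$ of these, which has the parity of $\alpha$.
\item The rows with $e^0=\sigma$ and $e^+=e$, where $e$ is better than $\sigma$ for role 2 and worse for role 1. There are $\alpha-\beta$ such equilibria $e$. Each gives $J(e)^K-(J(e)-1)^K$ rows, an odd number.
\end{enumerate}
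The total has the parity of $1+\alpha+(\alpha-\beta)$, so it is odd. An admissible table consists of one good row and $K$ rows from this list. The number of admissible tables is therefore odd, and $\Phi_1$ has a fixed point in $O$. \qed

\end{document}
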